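\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newenvironment{note}[1]{\par\medskip\noindent\textbf{#1.}}{\par\medskip}

\title[Rook families and separately continuous functions]{Rook families and the measurability of separately continuous functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce a chain condition for finite products and prove that it is necessary and sufficient for all separately continuous functions on a product of $n$ compact spaces to be Baire measurable. We also construct, in ZFC, a separately continuous function on a product of three compact spaces which is not even Borel measurable.
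\end{abstract}

\maketitle

This paper grew out of an attempt to find the definitive form of the last theorem of T.~Banakh's paper \cite{Ba}. By a classical result of H.~Lebesgue \cite{Le}, a separately continuous function of $n$ real variables is of Baire class $n-1$. Developing a method of W.~Rudin \cite{Ru}, Banakh showed that this stays true when $n-1$ of the variables run over metrically quarter-stratifiable spaces. Compact spaces of this class are metrizable, so general compacta need a different approach.

For two compact factors the picture is complete. Every separately continuous function is Borel measurable (see \cite{Bu} and Proposition 5.1 below). By the work of W.~Moran, H.~Rosenthal and G.~Vera \cite{Mo}, \cite{Ro}, \cite{Ve}, all such functions are Baire measurable exactly when one of the factors is ccc, that is, has countable Souslin number. For three or more factors, the results known to us give only sufficient conditions. Using a theorem of S.~Gul'ko and G.~Sokolov \cite{GS}, Banakh \cite[Theorem 6.6]{Ba} obtained the second Baire class for three compacta, one of which is separable and another ccc. E.~Reznichenko \cite[\S3.3]{Re} obtained a factorization through metrizable spaces when all the compacta have caliber $\w_1$; see also \cite{RU} and \cite{MM}.

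We solve the problem of Baire measurability for every $n$. Call a family of open boxes in $X_1\times\dots\times X_n$ a \emph{rook family} if no line parallel to a coordinate axis meets two of them. Our first main result, Theorem 4.1, says that \emph{all separately continuous functions on a product of $n$ compacta are Baire measurable if and only if all rook families in it are countable}, and that in this case they are of class $n-1$. The proof works for Lindel\"of $\Sigma$-spaces with Baire product, in particular for Lindel\"of \v Cech-complete spaces.

Our second main result is that Borel measurability breaks down at $n=3$: \emph{there is a separately continuous function of three compact variables which is not Borel measurable}. It exists in ZFC on the cube of a first countable Corson compactum (Theorem 5.4), and also on the cubes of $\beta\w\setminus\w$ and of a linearly ordered compactum (Theorem 5.5). We know of no earlier example with all factors compact. For examples with a non-compact factor see \cite{Bu}, \cite{BP}.

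The positive results for a product of $n$ compacta are collected in the diagram below. The measurability properties refer to all separately continuous functions on the product.
{\small
$$
\begin{array}{ccccc}
(n-1\text{ factors have ccc product})&&&&\\
\downarrow&&&&\\
(\text{rook families are countable})&\leftrightarrow&(\text{Baire measurable})&\leftrightarrow&(\text{Baire class }n-1)\\
\downarrow&&\downarrow&&\\
(n-1\text{ factors are ccc})&&(\text{Borel measurable})&\leftarrow&(n-2\text{ factors are Eberlein})
\end{array}
$$}

The first two sections study the new chain condition. Sections 3 and 4 treat Baire measurability, and Section 5 treats Borel measurability.

\section{The rook condition}

All spaces are non-empty and Tychonoff, and functions are real-valued unless stated otherwise. Given spaces $X_1,\dots,X_n$, $n\ge2$, we put
$$P=X_1\times\dots\times X_n,\qquad P_i=\prod_{j\ne i}X_j,$$
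and denote by $\pi_i:P\to P_i$ the projection. A \emph{line} is a set $\pi_i^{-1}(w)$ with $w\in P_i$. A \emph{box} is a product of non-empty open sets, which are called its \emph{sides}.

\begin{note}{1.1. Definition}
A family of boxes in $P$ is a \emph{rook family} if every line meets at most one of its members. The product $X_1\times\dots\times X_n$ satisfies the \emph{rook condition} if all its rook families are countable.
\end{note}

Thus distinct members $B,B'$ of a rook family satisfy $\pi_i(B)\cap\pi_i(B')=\emptyset$ for every $i$. Equivalently, their sides are disjoint in at least two coordinates.

\begin{claim}{1.2. Proposition}
\begin{enumerate}
\item If some $P_i$ is ccc, then the rook condition holds.
\item If the rook condition holds and $\{1,\dots,n\}$ is split into non-empty sets $I,J$, then $\prod_{i\in I}X_i$ or $\prod_{i\in J}X_i$ is ccc. In particular, at most one factor fails to be ccc.
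\item If $n=2$, or if Martin's Axiom $\mathrm{MA}_{\aleph_1}$ holds, then the rook condition is equivalent to the ccc of at least $n-1$ factors.
\end{enumerate}
\end{claim}

\begin{proof}
1) The map $\pi_i$ sends distinct members of a rook family to disjoint open sets.

2) If $\{U_\alpha\}_{\alpha<\w_1}$ and $\{V_\alpha\}_{\alpha<\w_1}$ are disjoint families of boxes in the two subproducts, then $\{U_\alpha\times V_\alpha\}_{\alpha<\w_1}$ is a rook family.

3) This follows from (1) and (2), since $\mathrm{MA}_{\aleph_1}$ makes the ccc productive \cite[Ch.~16]{Je}.
\end{proof}

\section{Some examples}

We now show that in ZFC the rook condition reduces neither to the ccc of one of the $P_i$ nor to conditions on fewer factors. The examples rest on a colouring due to F.~Galvin \cite{Ga}, whose construction we recall.

\begin{claim}{2.1. Lemma}
Assume CH, and let $C$ be a non-empty finite set. There is $c:[\w_1]^2\to C$ such that for every $k\in C$, every uncountable disjoint family of finite subsets of $\w_1$ has distinct members $a,b$ with $c\{\alpha,\beta\}=k$ for all $\alpha\in a$, $\beta\in b$.
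\end{claim}

\begin{proof}
List all countably infinite disjoint families of finite subsets of $\w_1$ as $\F_\xi$, $\xi<\w_1$. Write $\F(\xi,b,k)$ for the set of all $a\in\F_\xi$ which are disjoint from $b$ and are joined to $b$ only by pairs of colour $k$.

At stage $\beta$ we colour the pairs $\{\alpha,\beta\}$, $\alpha<\beta$. There are countably many triples $(\xi,b,k)$ such that $\xi<\beta$, $\bigcup\F_\xi\subset\beta$, the set $b\subset\beta$ is finite, and $\F(\xi,b,k)$ is infinite. Visit each triple infinitely often. At each visit pick $a\in\F(\xi,b,k)$ disjoint from the sets picked before, and give colour $k$ to the pairs $\{\alpha,\beta\}$, $\alpha\in a$. Colour the remaining pairs arbitrarily. Then $\F(\xi,b\cup\{\beta\},k)$ is infinite for each of these triples.

An uncountable disjoint family contains some $\F_\xi$ and a member $b$ lying above $\xi$ and $\bigcup\F_\xi$. Adding the points of $b$ in increasing order, we see that $\F(\xi,b,k)$ is infinite.
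\end{proof}

For $S\subset C$ consider the compactum $K_S=\{A\subset\w_1:c([A]^2)\subset S\}\subset2^{\w_1}$. Its non-empty open subsets $U_S(\alpha)=\{A\in K_S:\alpha\in A\}$ and $U_S(\beta)$ are disjoint whenever $c\{\alpha,\beta\}\notin S$.

\emph{If $S_1,\dots,S_m$ have a common colour $k$, then $\prod_jK_{S_j}$ is ccc.} Indeed, a non-empty basic open set is given by conditions $a_j\subset A_j$, $b_j\cap A_j=\emptyset$, with $a_j,b_j$ finite. Given uncountably many such sets, we may assume that their supports $\bigcup_j(a_j\cup b_j)$ form a $\Delta$-system and that the conditions agree on its root. By Lemma 2.1, two of the supports have their non-root parts joined only by colour $k$. The point $(a_j\cup a_j')_j$ lies in both of the corresponding open sets.

\begin{claim}{2.2. Example}
Under CH there is a compactum $K$ such that $K\times K\times K$ satisfies the rook condition, although $K\times K$ is not ccc.
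\end{claim}

\begin{proof}
Take $C=\{0,1\}$ and the topological sum $K=K_{\{0\}}\oplus K_{\{1\}}$. The sets $U_{\{0\}}(\alpha)\times U_{\{1\}}(\alpha)$ are pairwise disjoint, so $K^2$ is not ccc. The cube of $K$ is a sum of eight products, each having two equal factors with ccc product. By 1.2(1), each summand meets only countably many members of a rook family.
\end{proof}

\begin{claim}{2.3. Example}
Under CH, for every $n\ge2$ there is a compactum $K$ such that $K^n$ satisfies the rook condition and $K^{n+1}$ does not.
\end{claim}

\begin{proof}
Let $C$ consist of the two-element subsets of $\{1,\dots,n+1\}$. Put $S_i=\{k\in C:i\notin k\}$ and $K=\bigoplus_iK_{S_i}$. Any $n-1$ of the sets $S_i$ have a common element, so $K^{n-1}$ is ccc and 1.2(1) applies to $K^n$. The boxes $\prod_iU_{S_i}(\alpha)$, $\alpha<\w_1$, form a rook family in $K^{n+1}$, because those indexed by $\alpha\ne\beta$ have disjoint sides in both coordinates $i\in c\{\alpha,\beta\}$.
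\end{proof}

\section{Functions on products of Lindel\"of $\Sigma$-spaces}

A space $X$ is a \emph{Lindel\"of $\Sigma$-space} if it has a countable family $\N$ of closed sets, containing $X$ and stable under finite intersections, with the following property. For every $x\in X$, putting $\N(x)=\{N\in\N:x\in N\}$, the set $C(x)=\bigcap\N(x)$ is compact and each of its neighborhoods contains a member of $\N(x)$. We call $\N$ a \emph{$\Sigma$-network}. Observe that
\begin{itemize}
\item[$(*)$] a sequence which is eventually in each member of $\N(x)$ has a cluster point in $C(x)$.
\end{itemize}
Otherwise, by compactness, some neighborhood of $C(x)$ would contain only finitely many terms.

We use the following standard facts, see \cite{Ar}, \cite{Gr}. The class of Lindel\"of $\Sigma$-spaces consists of Lindel\"of spaces and contains all Lindel\"of \v Cech-complete spaces. It is stable under finite products, continuous images and perfect preimages. A Lindel\"of $\Sigma$-space admitting a continuous injection into $\IR^\w$ has a countable network.

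Let $f:P\to\IR$ be separately continuous. For $w\in P_i$ let $f_w\in C(X_i)$ be the restriction of $f$ to the line $\pi_i^{-1}(w)$. Define continuous maps
$$e_i:X_i\to\IR^{P_i},\qquad e_i(x)=(f_w(x))_{w\in P_i},$$
and call the spaces $Y_i=e_i(X_i)$ the \emph{reduced factors} of $f$. Changing one coordinate at a time, we see that $f=g\circ(e_1\times\dots\times e_n)$ for a unique function $g$ on $\prod_iY_i$. It is separately continuous, as its sections are coordinate projections.

A function is \emph{Baire measurable} if it belongs to some countable Baire class. The next theorem is where quarter-stratifiable spaces enter.

\begin{claim}{3.1. Theorem}
For a separately continuous function $f$ on a product of Lindel\"of $\Sigma$-spaces $X_1,\dots,X_n$, the following are equivalent:
\begin{enumerate}
\item $f$ is Baire measurable;
\item there are continuous maps $q_i:X_i\to\IR^\w$ such that $f$ is constant on the fibres of $q_1\times\dots\times q_n$;
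\item all reduced factors of $f$ have countable networks;
\item $f$ is of Baire class $n-1$.
\end{enumerate}
\end{claim}

\begin{proof}
$(1)\Rightarrow(2)$ Property (2) makes sense for arbitrary functions on $P$ and passes to pointwise limits of sequences. So it suffices to check it for a continuous function $h$. For each $k$, cover the Lindel\"of space $P$ by countably many boxes with cozero sides on which $h$ oscillates by less than $1/k$. Let the coordinates of $q_i$ be continuous functions whose cozero sets are the $i$-th sides of all these boxes.

$(2)\Rightarrow(3)$ The space $\{(q_i(x),e_i(x)):x\in X_i\}$ is a Lindel\"of $\Sigma$-space, and by (2) its projection to $\IR^\w$ is injective. Hence it has a countable network, and so does its image $Y_i$.

$(3)\Rightarrow(4)$ A space with a countable network is paracompact and semi-stratifiable, hence metrically quarter-stratifiable \cite[Theorem 2.3(1)]{Ba}. By \cite[Corollary 5.4]{Ba}, a separately continuous function on a product of $n$ spaces, $n-1$ of which are metrically quarter-stratifiable, is of Baire class $n-1$. So $g$ is of this class, and hence so is $f$.

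The implication $(4)\Rightarrow(1)$ is trivial.
\end{proof}

We also need a joint continuity statement of Namioka type \cite{Na}. Results of this kind, and the game method used to prove them, are well known, see \cite{SR}, \cite{Ta}, \cite{HT}. We prove the exact form we need.

Suppose $P$ is Baire. Then so are its open images $X_i$ and $P_i$. Fix $\Sigma$-networks $\N_i$ of the $X_i$. Call $x\in X_i$ an \emph{inner point} if it lies in the interior of every $N\in\N_i(x)$. Inner points are dense in $X_i$, since the countably many boundaries of members of $\N_i$ are nowhere dense.

\begin{claim}{3.2. Lemma}
Let $X_1,\dots,X_n$ be Lindel\"of $\Sigma$-spaces with Baire product $P$, and let $f:P\to\IR$ be separately continuous.
\begin{enumerate}
\item If $G\subset P$ and $O\subset\IR$ are open and $f(G)\cap O\ne\emptyset$, then $f(B)\subset O$ for some box $B\subset G$.
\item For every $i$, every box $W\subset P_i$, every $x\in X_i$ and every $\e>0$, there are a box $W'\subset W$ and a set $N\in\N_i(x)$ such that
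$$|f_w(t)-f_{w'}(t)|\le\e\quad\text{for all }w,w'\in W',\ t\in N.$$
\end{enumerate}
\end{claim}

\begin{proof}
Statement (1) is trivial for one variable. Assuming it for $n-1$ variables, we prove (2) and then (1) for $n$ variables.

Suppose (2) fails for $i,W,x,\e$. Let $V\subset W$ be non-empty and open, $h\in C(X_i)$ and $N\in\N_i(x)$. There are $w,w'\in V$ and $t\in N$ with $|f_w(t)-f_{w'}(t)|>\e$, and one of these two values differs from $h(t)$ by more than $\e/2$. Applying (1) to the function $u\mapsto f_u(t)$ on $P_i$, we find a non-empty open subset of $V$ all of whose points $u$ satisfy
\begin{equation}\tag{$**$}
\sup_{t\in N}|f_u(t)-h(t)|>\e/2.
\end{equation}

Consider the Choquet game on $P_i$, in which two players alternately choose non-empty open sets $W_1\supset V_1\supset W_2\supset\cdots$. As $P_i$ is Baire, no strategy of the first player forces $\bigcap_kW_k=\emptyset$ \cite[8.11]{Ke}. Let $\{M_k:k\in\IN\}$ be a $\Sigma$-network of $P_i$, and put $V_0=W$.

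We describe a strategy in which the first player also marks points $w_k\in W_k$. Let $D_j^k$ be the set of $j$-th coordinates of $w_1,\dots,w_k$. Let $H_k$ be the countable $\mathbb Q$-algebra generated by $1$ and the functions $f_u$, $u\in\prod_{j\ne i}D_j^k$; in particular $H_0=\mathbb Q$. By the usual bookkeeping, each move $k$ is assigned a pair $(h,N)\in H_{k-1}\times\N_i(x)$, so that in any play every pair in $\bigcup_kH_k\times\N_i(x)$ is assigned to some move. At move $k$ the first player chooses $W_k$ so that
\begin{itemize}
\item $\ol{W_k}\subset V_{k-1}$;
\item $(**)$ holds for the assigned pair and all $u\in W_k$;
\item either $W_k\subset M_k$ or $W_k\cap M_k=\emptyset$.
\end{itemize}
The last requirement can be met because $M_k$ is closed.

Fix a play following this strategy and having a point $w^*\in\bigcap_kW_k$. If $w^*\in M_k$, then $w_l\in W_k\subset M_k$ for all $l\ge k$. By $(*)$, the sequence $(w_k)$ has a cluster point $w$. It lies in every $W_k$ and in $\prod_{j\ne i}\ol{D_j}$, where $D_j=\bigcup_kD_j^k$.

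Let $H=\bigcup_kH_k$. If $H$ does not separate points $t,t'\in X_i$, then the separately continuous function $u\mapsto f_u(t)-f_u(t')$ vanishes on $\prod_{j\ne i}D_j$. Hence it vanishes on $\prod_{j\ne i}\ol{D_j}$, and so $f_w(t)=f_w(t')$. By the Stone--Weierstrass theorem, some $h\in H$ satisfies $|f_w-h|<\e/2$ on the compact set $C(x)$, and therefore on some $N\in\N_i(x)$. This contradicts $(**)$ for the pair $(h,N)$ and proves (2).

To prove (1), take a box $W\times V\subset G$, where $W\subset P_n$ and $V\subset X_n$, and a point $(w,x)$ in it with $a=f(w,x)\in O$. As $f_w$ is continuous, we may assume that $x$ is an inner point. Choose $\e>0$ with $[a-3\e,a+3\e]\subset O$. By the inductive hypothesis, $|f(\cdot,x)-a|<\e$ on some box inside $W$. Apply (2) to this box and to $x$, obtaining $W'$ and $N$. Fix $w'\in W'$ and an open neighborhood $V'\subset V\cap N$ of $x$ on which $|f_{w'}-f_{w'}(x)|<\e$. Then $|f-a|\le3\e$ on $W'\times V'$.
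\end{proof}

\section{A generalization of the Moran--Rosenthal--Vera theorem}

\begin{claim}{4.1. Theorem}
Let $X_1,\dots,X_n$, $n\ge2$, be compact spaces or, more generally, Lindel\"of $\Sigma$-spaces whose product $P$ is Baire. The following are equivalent:
\begin{enumerate}
\item $X_1\times\dots\times X_n$ satisfies the rook condition;
\item every separately continuous function on $P$ is Baire measurable;
\item every separately continuous function on $P$ is of Baire class $n-1$;
\item the reduced factors of every separately continuous function on $P$ have countable networks (so are metrizable, if the $X_i$ are compact).
\end{enumerate}
\end{claim}

\begin{proof}
Conditions (2), (3) and (4) are equivalent by Theorem 3.1.
\smallskip

$(4)\Rightarrow(1)$ Let $\R$ be a rook family. For each $B\in\R$ choose a point $p_B\in B$ and continuous functions $\varphi_{B,i}:X_i\to[0,1]$, equal to $1$ at the $i$-th coordinate of $p_B$ and vanishing off the $i$-th side of $B$. Put
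$$f(x_1,\dots,x_n)=\sum_{B\in\R}\varphi_{B,1}(x_1)\cdots\varphi_{B,n}(x_n).$$
On any line, all summands but at most one vanish identically. So $f$ is separately continuous, and $f_{\pi_i(p_B)}=\varphi_{B,i}$. The box $\prod_i\{y\in Y_i:y(\pi_i(p_B))>0\}$ is non-empty, and its preimage under the surjection $e_1\times\dots\times e_n$ lies in $B$. Hence these boxes are pairwise disjoint. Since $\prod_iY_i$ has a countable network, $\R$ is countable.
\smallskip

$(1)\Rightarrow(2)$ Let $f$ be separately continuous. We verify condition (2) of Theorem 3.1.

Let $k\in\IN$ and $\mathbf N=(N_1,\dots,N_n)\in\prod_i\N_i$. Call a box $B=\prod_iU_i$ with cozero sides \emph{$(k,\mathbf N)$-small} if for every $i$
$$U_i\subset N_i\quad\text{and}\quad|f_w(t)-f_{w'}(t)|\le1/k\ \text{ for all }w,w'\in\pi_i(B),\ t\in N_i.$$
For each $k$, every box contains a box which is $(k,\mathbf N)$-small for some $\mathbf N$. Indeed, to meet the $i$-th requirement, apply Lemma 3.2(2) to an inner point of the $i$-th side, and then intersect that side with the interior of the resulting set $N_i$. The requirement survives further shrinking. So we can treat $i=1,\dots,n$ in turn and finally pass to cozero sides.

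For each pair $(k,\mathbf N)$ choose a maximal rook family $\R(k,\mathbf N)$ of $(k,\mathbf N)$-small boxes. By the rook condition, the union $\R$ of all these families is countable.

Next we use a closing-off argument familiar from the theory of Corson and Gul'ko compacta. We choose countable sets $H_i\subset C(X_i)$ and $D_i\subset X_i$ with the following properties, where $q_i:X_i\to\IR^{H_i}$ is the diagonal map:
\begin{itemize}
\item[(a)] the $i$-th side of each $B\in\R$ is the cozero set of a member of $H_i$;
\item[(b)] $f_w\in H_i$ for all $w\in\prod_{j\ne i}D_j$;
\item[(c)] $q_i(D_i\cap N)$ is dense in $q_i(N)$ for all $N\in\N_i$.
\end{itemize}
Start with non-empty countable sets $H_i$ satisfying (a). Then, infinitely often, enlarge the $D_i$ to satisfy (c) and the $H_i$ to satisfy (b). The unions clearly satisfy (a) and (b). They satisfy (c) because a basic open subset of $\IR^{H_i}$ involves only finitely many coordinates.

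We claim that $q_i(\ol{D_i})=q_i(X_i)$. Given $x\in X_i$, enumerate $\N_i(x)$. By (c) we can choose $d_m\in D_i$ in the intersection of its first $m$ members so that $q_i(d_m)\to q_i(x)$. By $(*)$ this sequence has a cluster point, which lies in $\ol{D_i}$ and has the same image as $x$.

So there is a map $r_i:X_i\to\ol{D_i}$, not necessarily continuous, which is constant on the fibres of $q_i$ and satisfies $q_i\circ r_i=q_i$. Put $r=r_1\times\dots\times r_n$ and $\tilde f=f\circ r$. The function $\tilde f$ is constant on the fibres of $q_1\times\dots\times q_n$, so it remains to prove that $\tilde f=f$.

By (b), the equality $f_w(r_i(x))=f_w(x)$ holds for all $x\in X_i$ and $w\in\prod_{j\ne i}D_j$. By separate continuity it holds for all $w\in\prod_{j\ne i}\ol{D_j}$. Hence, for every $p=(p_1,\dots,p_n)\in P$ and every $i$,
\begin{equation}\tag{$\dagger$}
\tilde f(p)=f_{\pi_i(r(p))}(p_i).
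\end{equation}
Since $\pi_i(r(p))$ does not depend on $p_i$, the function $\tilde f$ is separately continuous.

Suppose $\tilde f\ne f$. Lemma 3.2(1), applied to $f-\tilde f$, gives $k\in\IN$ and a box $B$ on which $|f-\tilde f|>1/k$. Shrinking $B$, we may assume that it is $(k,\mathbf N)$-small for some $\mathbf N$. By maximality, some line meets both $B$ and a box $B'\in\R(k,\mathbf N)$. Thus there are $p\in B$ and $i$ such that $w=\pi_i(p)$ belongs to $\pi_i(B')$. By (a) and the equalities $q_j\circ r_j=q_j$, the point $w'=\pi_i(r(p))$ also belongs to $\pi_i(B')$. Moreover $p_i\in N_i$, because $B$ is $(k,\mathbf N)$-small. Now $(\dagger)$ and the smallness of $B'$ give
$$|f(p)-\tilde f(p)|=|f_w(p_i)-f_{w'}(p_i)|\le1/k,$$
contrary to the choice of $B$.
\end{proof}

The class $n-1$ cannot be lowered even for real variables \cite{Le}. By Example 2.3, under CH the least $n$ for which $K^n$ carries a separately continuous function that is not Baire measurable can be any integer $n\ge3$.

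\begin{claim}{4.2. Corollary}
Let $X_1,\dots,X_m$, $m\ge1$, be Lindel\"of $\Sigma$-spaces with Baire product $Q$. The following are equivalent:
\begin{enumerate}
\item $Q$ is ccc;
\item for every Lindel\"of $\Sigma$-space $Z$, all separately continuous functions on $X_1\times\dots\times X_m\times Z$ are of Baire class $m$;
\item for every compact space $Z$, all such functions are Baire measurable.
\end{enumerate}
\end{claim}

\begin{proof}
$(1)\Rightarrow(2)$ Let $Z'$ be the Alexandroff duplicate of $Z$. It is a perfect preimage of $Z$ with a dense set of isolated points. So $Z'$ is a Lindel\"of $\Sigma$-space and $Q\times Z'$ is Baire. Given $f$, Proposition 1.2(1) and Theorem 4.1 apply to its pullback to $X_1\times\dots\times X_m\times Z'$. The reduced factors of the pullback are homeomorphic to those of $f$, since coordinates are merely repeated. Now apply Theorem 3.1 to $f$.

The implication $(2)\Rightarrow(3)$ is trivial. For $(3)\Rightarrow(1)$, let $Z$ be the one-point compactification of an uncountable discrete space, and use Theorem 4.1 and Proposition 1.2(2).
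\end{proof}

The product of a ccc space with a separable space, or with a space of caliber $\w_1$, is ccc. So Corollary 4.2 and Theorem 3.1 contain the results of Banakh and Reznichenko quoted in the introduction. We can also decide whether the separability in Banakh's theorem may be weakened to the ccc.

\begin{claim}{4.3. Corollary}
The following statements are equivalent:
\begin{enumerate}
\item the product of any two ccc compacta is ccc;
\item if $X,Y,Z$ are compact and $X,Y$ are ccc, then all separately continuous functions on $X\times Y\times Z$ are of the second Baire class;
\item all separately continuous functions on products of four ccc compacta are Baire measurable.
\end{enumerate}
They hold under $\mathrm{MA}_{\aleph_1}$ and fail under CH.
\end{claim}

\begin{proof}
Corollary 4.2 gives $(1)\Leftrightarrow(2)$ and $(1)\Rightarrow(3)$. If $X,Y$ are ccc compacta and $X\times Y$ is not ccc, then $X\times Y\times X\times Y$ violates the rook condition by 1.2(2). This gives $(3)\Rightarrow(1)$. The compactum $K$ of Example 2.2 is ccc, so (1) fails under CH.
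\end{proof}

\begin{note}{4.4. Remark}
The assumption that $P$ is Baire cannot be omitted from Theorem 4.1. The space $\sigma\subset2^{\w_1}$ of finitely supported points is $\sigma$-compact and ccc. The function $f(x,y)=\sum_\alpha x_\alpha y_\alpha$ is separately continuous on $\sigma\times\sigma$, and its map $e_1$ is injective. The points with at most one non-zero coordinate form a non-metrizable compactum in $\sigma$. Hence $Y_1$ has no countable network, and $f$ is not Baire measurable by Theorem 3.1.
\end{note}

\section{Non-Borel separately continuous functions}

We begin with a positive statement, which shows where counterexamples cannot be found. A family of sets is \emph{isolated} if its members are pairwise disjoint and open in its union. A compactum is \emph{descriptive} if it has a network that is a countable union of isolated families. All Eberlein compacta, and even all Gul'ko compacta, are descriptive, see \cite{Ha}, \cite{OR}. The case $n=2$ of the next proposition is known, and the proof is the usual Kuratowski--Montgomery argument, cf.\ \cite{Ha}, \cite{Bu}.

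\begin{claim}{5.1. Proposition}
If at least $n-2$ of the compacta $X_1,\dots,X_n$ are descriptive, then every separately continuous function on their product is Borel measurable.
\end{claim}

\begin{proof}
Let $\Sigma_1$ be the class of countable unions of locally closed sets, and $\Sigma_{k+1}$ the class of countable unions of complements of $\Sigma_k$-sets. These classes increase with $k$ and are stable under finite intersections. The $\Sigma_k$-sets of a subspace are the traces of $\Sigma_k$-sets. A subset of a topological sum is in $\Sigma_k$ if all its traces on the summands are. A pointwise limit of a sequence of $\Sigma_k$-measurable functions is $\Sigma_{k+1}$-measurable.

Let $X$ be descriptive, and let $f:X\times Z\to\IR$ be continuous in the first variable and $\Sigma_k$-measurable in the second. We show that $f$ is $\Sigma_{k+1}$-measurable. Take a network $\bigcup_j\mathcal A_j$ of $X$ with each $\mathcal A_j$ isolated. Replacing $A\in\mathcal A_j$ by $\ol A\setminus\ol{\bigcup(\mathcal A_j\setminus\{A\})}$, we may assume that the sets $E_j=\bigcup\mathcal A_j$ are locally closed.

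Let $\mathcal P_m$ be the common refinement of the partitions $\mathcal A_j\cup\{X\setminus E_j\}$, $j\le m$. Pick a point in each non-empty piece, and let $s_m(x)$ be the point picked in the piece containing $x$. Then $s_m(x)\to x$. Each of the finitely many atoms of the algebra generated by $E_1,\dots,E_m$ is a $\Sigma_1$-set and a topological sum of pieces of $\mathcal P_m$. So the functions $f(s_m(x),z)$ are $\Sigma_k$-measurable, and they converge to $f$.

For $n=2$, the reduced factor $Y_1\subset C_p(X_2)$ is an Eberlein compactum, so the function is $\Sigma_2$-measurable. Adding the descriptive factors one by one gives $\Sigma_n$-measurability in general.
\end{proof}

We turn to the construction. Let $T$ be a tree with a least element, and let $s^+$ denote the set of immediate successors of $s\in T$. A \emph{path} is a non-empty downward closed chain. Identifying paths with their characteristic functions, we obtain a compactum $K_T\subset2^T$. Put
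$$\hat s=\{t\in T:t\le s\},\qquad A_T=\{\hat s:s\in T\},\qquad[s]=\{x\in K_T:s\in x\}.$$

We also use the larger compactum $L_T$ of all $x\in[0,1]^T$ such that $x_sx_t=0$ for incomparable $s,t$, and $x_t(1-x_s)=0$ for $s<t$. The support of $x\in L_T$ is empty or a path, and $x$ equals $1$ on it, except possibly at its largest element. If $x,y\in L_T$, then the coordinatewise product $xy$ lies in $L_T$.

\begin{claim}{5.2. Theorem}
For an arbitrary function $\varphi:T\to\IR$ there is a separately continuous function $f:L_T^3\to\IR$ such that for all paths $x,y,z$
$$f(x,y,z)=\begin{cases}\varphi(s)&\text{if }x\cap y=y\cap z=x\cap z=\hat s,\\0&\text{if there is no such }s\in T.\end{cases}$$
\end{claim}

\begin{proof}
For $s\in T$ and $x\in L_T$ put
$$\delta_s(x)=x_s-\sum_{t\in s^+}x_t.$$
For fixed $x$, at most one $t\in s^+$ has $x_t\ne0$. Therefore the function $(x,y)\mapsto\delta_s(xy)$ is separately continuous. Further, $\delta_s(x)\ne0$ is possible only if the support of $x$ has a largest element and this element belongs to $\{s\}\cup s^+$. So for each $x$ there are at most two such nodes $s$. Define
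$$f(x,y,z)=\sum_{s\in T}\varphi(s)\,\delta_s(xy)\,\delta_s(yz)\,\delta_s(xz).$$
When $x$ and $y$ are fixed, the factor $\delta_s(xy)$ leaves at most two summands, each continuous in $z$. By symmetry, $f$ is separately continuous. On $K_T$ the function $\delta_s$ is the characteristic function of the point $\hat s$, which gives the required values.
\end{proof}

A similar ternary relation on $3^\w$ (three sequences become pairwise distinct at the first place where they do not all agree) is used by A.~Chernikov and H.~Towsner \cite{CT} in the study of slice-wise stable hypergraphs. We apply the construction to infinitely branching trees of height $\w_1$.

A subset of $T$ is \emph{dense} if it contains an extension of every node. We call $T$ a \emph{Baire tree} if all the sets $s^+$ are infinite and every countable intersection of dense upward closed subsets of $T$ is dense. The tree $\w^{<\w_1}$ is an example, since its countable chains have upper bounds.

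\begin{claim}{5.3. Lemma}
If $T$ is a Baire tree, then $A_T$ does not have the Baire property in $K_T$. Consequently, for $\varphi\equiv1$ the function $f$ of Theorem 5.2 is not Borel measurable on $K_T^3$.
\end{claim}

\begin{proof}
A non-empty basic open subset of $K_T$ has the form $[s]\setminus\bigcup_{j\le m}[t_j]$, where $t_j\not\le s$ for all $j$. As $s^+$ is infinite, some $u\in s^+$ is incomparable with every $t_j$, and then $[u]$ lies in this open set. So the sets $[u]$ form a $\pi$-base.

Each $[u]$ contains both $\hat u$ and a path with no largest element. Hence $A_T$ and its complement are dense. If $E\subset K_T$ is nowhere dense, then $\{u:[u]\cap E=\emptyset\}$ is dense and upward closed in $T$. It follows that every meager subset of $K_T$ is nowhere dense. So a set with the Baire property either is nowhere dense or has non-empty interior, and $A_T$ does neither.

Finally, for $\varphi\equiv1$ the function $x\mapsto f(x,x,x)$ on $K_T$ is the characteristic function of $A_T$.
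\end{proof}

\begin{claim}{5.4. Theorem}
There are a first countable Corson compactum $K$ and a separately continuous function $f:K\times K\times K\to\{0,1\}$ which is not Borel measurable.
\end{claim}

\begin{proof}
We use a countably branching variant of the trees of S.~Todor\v cevi\'c \cite{To}. Fix a stationary set $E\subset\w_1$ with stationary complement, and a surjection $\rho:\w^\w\to\w_1$. For $t\in\w^\alpha$, call an ordinal $\gamma$ with $0<\gamma\le\alpha$ \emph{closed for $t$} if
$$\xi+\w<\gamma\quad\text{and}\quad\rho\big((t(\xi+k))_{k\in\w}\big)<\gamma\qquad\text{for all }\xi<\gamma.$$
Such a $\gamma$ is a limit ordinal, and the condition depends only on $t|\gamma$. Let $T$ consist of all $t\in\w^{<\w_1}$ which have no closed ordinal in $E$. This tree is stable under restrictions and one-term extensions. It has no uncountable chain, because the countable ordinals closed for a sequence of length $\w_1$ form a closed unbounded set, which meets $E$.

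A node $t\in T$ of length $\alpha$ extends in $T$ to any countable length $\beta\ge\alpha+\w$. To see this, append a block from $\rho^{-1}(\beta)$ and continue arbitrarily. No ordinal in $(\alpha,\beta]$ is closed for the resulting sequence.

Let $G_k\subset T$, $k\ge1$, be dense and upward closed, and let $t_0\in T$. Take a countable elementary submodel $M$ of a large $H(\theta)$ which contains $T$, $t_0$ and all the $G_k$, and for which $\gamma=M\cap\w_1\notin E$. Choose $t_0\le t_1\le\cdots$ with $t_k\in G_k\cap M$ for $k\ge1$ and with lengths tending to $\gamma$. Every ordinal closed for $t=\bigcup_kt_k$ either equals $\gamma$ or is closed for some $t_k$. Hence $t\in T$, and $t\in\bigcap_kG_k$. Thus $T$ is a Baire tree, and Lemma 5.3 applies to $K=K_T$.

All paths are countable, so $K$ is a Corson compactum. For a path $x$, the set $S$ of its minimal strict upper bounds in $T$ is countable, and
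$$\{x\}=\bigcap_{s\in x}[s]\setminus\bigcup_{u\in S}[u].$$
So every point of $K$ is a $G_\delta$-set, and $K$ is first countable.
\end{proof}

By Proposition 5.1, three variables are necessary here, and none of the three factors can be Eberlein or Gul'ko compact. The same phenomenon occurs on familiar spaces.

\begin{claim}{5.5. Theorem}
Let $X_1,X_2,X_3$ be compacta without isolated points in which every non-empty $G_\delta$-set has non-empty interior. Then some separately continuous function on $X_1\times X_2\times X_3$ is not Borel measurable. In particular, this holds for the cube of $\beta\w\setminus\w$ and for the cube of the lexicographically ordered compactum $2^{\w_1}$.
\end{claim}

\begin{proof}
Let $T=\w^{<\w_1}$. In $X_i$ define non-empty open sets $U_s$, $s\in T$, by recursion, starting with $U_\emptyset=X_i$. Given $U_s$, choose a non-empty open $V_s$ with $\ol{V_s}\subset U_s$, and pairwise disjoint non-empty open sets $U_t\subset V_s$, $t\in s^+$. For $t$ of limit length, let $U_t$ be the interior of the non-empty $G_\delta$-set $\bigcap_{s<t}U_s=\bigcap_{s<t}\ol{V_s}$.

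Take continuous functions $\psi_s:X_i\to[0,1]$ equal to $1$ on $V_s$ and to $0$ off $U_s$. They define a continuous map $\Psi_i=(\psi_s)_{s\in T}:X_i\to L_T$. If the nodes $t_k\in s^+$ are distinct and $v_k\in V_{t_k}$, then $\Psi_i(v_k)\to\hat s$. Hence $\Psi_i(X_i)\supset\ol{A_T}=K_T$.

Let $f$ be the function of Theorem 5.2 with $\varphi\equiv1$, and let $\Psi=\Psi_1\times\Psi_2\times\Psi_3$. The function $f\circ\Psi$ is separately continuous. Identify $K_T$ with the diagonal of $K_T^3$, and choose a compact set $F\subset X_1\times X_2\times X_3$ which $\Psi$ maps irreducibly onto it. An irreducible map of compacta sends nowhere dense sets to nowhere dense sets, and sends each open set to a set lying between an open set and its closure. So it preserves the Baire property. If $f\circ\Psi$ were Borel measurable, then
$$A_T=\Psi\big(\{p\in F:f(\Psi(p))=1\}\big)$$
would have the Baire property in $K_T$, contrary to Lemma 5.3.

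It is well known that $\beta\w\setminus\w$ satisfies the hypotheses. In the lexicographically ordered $2^{\w_1}$, a $G_\delta$-set containing $x$ contains the infinite interval $\{y:y|\alpha=x|\alpha\}$ for some $\alpha<\w_1$.
\end{proof}

In two variables, one ccc factor forces the first Baire class. In three variables it does not even force Borel measurability.

\begin{claim}{5.6. Example}
Let $K$ be the compactum of Theorem 5.4. There are a ccc compactum $X$ and a separately continuous function on $X\times K\times K$ which is not Borel measurable.
\end{claim}

\begin{proof}
Let $T$ be the tree with $K=K_T$. For $s\in T$ let $Q_s$ be the countable compactum of all functions $h_s:\{s\}\cup s^+\to\{0,1\}$ such that $h_s(t)\ne h_s(s)$ for at most one $t$. Let $X$ be the closed set of all $h\in\prod_sQ_s$ for which
$$V(h)=\bigcup_{s\in T}\{t\in s^+:h_s(t)=1\}$$
is an antichain. Replacing some coordinates of a point of $X$ by zero functions again gives a point of $X$.

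To see that $X$ is ccc, take non-empty open sets $O_\alpha\subset X$, $\alpha<\w_1$. Choose finite sets $F_\alpha\subset T$ and points $h^\alpha\in X$ vanishing off $F_\alpha$, so that $O_\alpha$ contains all points of $X$ which agree with $h^\alpha$ on $F_\alpha$. We may assume that the $F_\alpha$ form a $\Delta$-system with root $R$ and that the $h^\alpha$ agree on $R$. In a tree without uncountable chains, among uncountably many pairwise disjoint finite sets there are two such that no node of the first is comparable with a node of the second \cite{BMR}. Take such $F_\alpha\setminus R$ and $F_\beta\setminus R$. The point equal to $h^\alpha$ on $F_\alpha$, to $h^\beta$ on $F_\beta$ and to zero elsewhere belongs to $X$, and hence to $O_\alpha\cap O_\beta$.

For $s\in T$ define a separately continuous function on $X\times K$ by
$$k_s(h,y)=h_s(s)\,y_s+\sum_{t\in s^+}\big(h_s(t)-h_s(s)\big)y_t.$$
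It is non-zero only if $y=\hat s$ or $s^+$ meets $y\cap V(h)$. The set $y\cap V(h)$ has at most one element, so for fixed $(h,y)$ this happens for at most two nodes $s$. As in Theorem 5.2, the function
$$g(h,y,z)=\sum_{s\in T}k_s(h,y)\,k_s(h,z)\,\delta_s(yz)$$
is separately continuous. For $x\in K$ put $h^x_s(s)=x_s$ and $h^x_s(t)=x_s-x_t$ for $t\in s^+$. Then $x\mapsto h^x$ is a continuous map $K\to X$, and $k_s(h^x,y)=\delta_s(xy)$. So $x\mapsto g(h^x,x,x)$ is the characteristic function of $A_T$, and $g$ is not Borel measurable.
\end{proof}

With more ccc factors, the answer depends on set theory.

\begin{claim}{5.7. Corollary}
It is independent of ZFC whether every separately continuous function on a product of three ccc compacta is Borel measurable.
\end{claim}

\begin{proof}
Under $\mathrm{MA}_{\aleph_1}$ such functions are of the second Baire class by Corollary 4.3. It is also consistent that there is a normal Souslin tree $T$, and such a tree is a Baire tree, see \cite[Ch.~9 and 15]{Je}. The sets $[s]$ form a $\pi$-base of $K_T$ and antichains of $T$ are countable, so $K_T$ is ccc. Apply Lemma 5.3.
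\end{proof}

We have no counterpart of Theorem 4.1 for Borel measurability. Even the following special case remains unclear to us.

\begin{claim}{5.8. Question}
Is every separately continuous function on a product of three scattered compacta Borel measurable?
\end{claim}

\end{document}
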